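\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Af}{\mathbf{A}_f^\times}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}^\times}
\newcommand{\gal}[1]{\Gamma_{#1}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\oE}{\overline{E}}
\newcommand{\El}{\overline{E}_{\lambda}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\trho}{\tilde{\rho}}

\begin{document}
\title{A short proof of Patrikis' lifting theorem for Galois representations with good reduction}
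\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Patrikis lifts geometric $\ell$-adic Galois representations
through a central torus quotient, with good reduction outside a finite set of
primes that depends neither on $\ell$ nor on the representation. We give a
short proof. An arbitrary lift is corrected by a single twist, and the only
obstruction to finding the twist is a character of the global units, whose order
is bounded by the reciprocity law. The resulting set of primes is also
independent of the Hodge-Tate weights. The argument works over any number field
and determines exactly when the lifts exist; in particular it reveals a parity
obstruction over totally imaginary fields with no CM subfield.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ and $E$ be number fields, and let $\tH \to H$ be a surjective
homomorphism of linear algebraic groups over $E$ whose kernel $C$ is a central
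torus. By a theorem of Tate, every $\lambda$-adic representation
$\rho_\lambda \colon \gal{F} \to H(\El)$ of the absolute Galois group of $F$
lifts to $\tH$. The theorem gives no control over the lift: it need not be
geometric when $\rho_\lambda$ is, and nothing limits where it ramifies.

The generalized Kuga-Satake conjecture (\cite[Conjecture 4.3.1]{variations})
predicts much more when the $\rho_\lambda$ are the realizations of a motive.
The lifts should again come from a motive, so they should be geometric and have
good reduction outside a single finite set of places. Patrikis established this
Galois-theoretic prediction in \cite[Theorems 3.3 and 3.14]{patrikis}, and the
purpose of this note is to give a simpler proof. Here is the statement; the
terminology is recalled in Definitions \ref{symdef} and \ref{typedef}.

\begin{thm}\label{intro}
Let $S$ be a finite set of places of $F$ containing the archimedean places.
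There is a finite set $P \supset S$ with the following property. Let
$\{\mu_\tau\}_{\tau \colon F \into \oE}$ be a Hodge-symmetric family of
co-characters of $H$. Assume either that $F$ contains a CM field, or that at
least one geometric representation of $\gal{F}$ of type $\{\mu_\tau\}$ has a
geometric lift to $\tH$. Then $\{\mu_\tau\}$ lifts to a Hodge-symmetric family
$\{\tmu_\tau\}$ such that, for every finite place $\lambda$ of $E$ and every
$E$-embedding $\iota \colon \oE \into \El$, every geometric
\[
\rho_\lambda \colon \gal{F} \to H(\El)
\]
of type $\{\mu_\tau\}$ via $\iota$, with good reduction outside $S$, has a
geometric lift $\trho_\lambda \colon \gal{F} \to \tH(\El)$ of type
$\{\tmu_\tau\}$ via $\iota$, with good reduction outside $P$.

In particular, a ramification-compatible system of type $\{\mu_\tau\}$ lifts to
a ramification-compatible system.
\end{thm}

\begin{rmk}\label{caveat}
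The formulation in \cite{patrikis} needs two corrections, both of which are
justified by Example \ref{example}.
\begin{enumerate}
\item It assumes only that $F$ is totally imaginary. Its proof pairs off the
embeddings of the maximal CM subfield under complex conjugation, so it tacitly
assumes that $F$ has a CM subfield. Without one, there may be no geometric lifts
at all. The second alternative in Theorem \ref{intro} covers every remaining
case in which the assertion is true and not vacuous.
\item Its definition of ramification-compatibility includes a rationality
condition over $E$. Our lifts satisfy that condition after a finite extension of
$E$, which cannot in general be avoided (Remark \ref{rational}).
\end{enumerate}
\end{rmk}

The proof in \cite{patrikis} attaches to $\rho_\lambda$ a class in a Galois
$H^2$, modifies it by the class of an auxiliary Hecke character, and kills the
result using Poitou-Tate duality, the Grunwald-Wang theorem and a set of
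auxiliary primes. A final twist, constructed from Chevalley's theorem on units,
makes the lift crystalline. We show that a twist of this last kind can do all of
the work. Start from any lift $r$. At each finite place $v$ it differs from a
well-chosen local lift by a character $\chi_v$. We have no control over the
orders of the $\chi_v$, or over the set of places at which they ramify. But the
similitude character of $r$ obeys the reciprocity law, and this forces
$\prod_v \chi_v$ to be trivial on a \emph{fixed} finite-index subgroup of
$\OO_F^\times$. One application of Chevalley's theorem then globalizes the
$\chi_v$, up to ramification in a fixed finite set.

Correcting an arbitrary lift by a twist is an old idea. Over $\Q$, where the
units cause no trouble, Tate used it to prescribe the restrictions to inertia of
a lift of a projective representation (\cite[\S 6.2]{serre77}), and twisting
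arguments for a single $\ell$-adic representation appear in \cite{conrad} and
\cite[\S 3.2]{variations}. The use of Chevalley's theorem to globalize inertial
characters with uniform ramification comes from the proof of
\cite[Theorem 3.14]{patrikis}. The first uniform result of this kind, for
isogenies and after extending $F$, is Wintenberger's (\cite{wintenberger}). What
we add is the bound on the units, equation (\ref{key}) below, which makes the
cohomological part of the argument unnecessary.

We use the same local $\ell$-adic Hodge theory as \cite{patrikis}. Unlike that
paper, we take Tate's theorem as known, and so we do not obtain a new proof of
it. Neither argument addresses the compatibility of the lifts at Frobenius
elements.

\subsection{Notation}\label{notation}
Algebraic groups and their co-characters are taken over $\oE$, and are extended
to $\El$ by a given $E$-embedding $\iota \colon \oE \into \El$. The letter
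$\tau$ runs over the embeddings $F \into \oE$, and $c$ over the complex
conjugations in $\Gal(\oE/\Q)$. We write $\ell$ for the residue characteristic
of $\lambda$, and $S_\lambda$ for the set of places of $F$ above $\ell$. At a
finite place $v$ of $F$ we have the ring of integers $\OO_v \subset F_v$, and
the decomposition and inertia groups $\gal{v} \supset I_v$.

Representations and characters are continuous. Let $\Af$ be the group of finite
ideles, $\Oh = \prod_v \OO_v^\times$, and $F_+^\times$ the group of totally
positive elements of $F$. Class field theory identifies the characters of
$\gal{F}$ with the characters of $\Af$ trivial on $F_+^\times$. It also
identifies $\gal{v}^{\mathrm{ab}}$ with $\OO_v^\times \times \widehat{\Z}$, the
first factor being the image of $I_v$.

Recall that a compact subgroup of $\mathrm{GL}_N(\El)$ lies in
$\mathrm{GL}_N(L)$ for a finite extension $L/E_\lambda$, and so has an open
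normal subgroup that is torsion-free and pro-$\ell$. In particular, for
$v \notin S_\lambda$ every character $\OO_v^\times \to C(\El)$ has finite image.

\section{Hodge symmetry}\label{hodge}

This section reduces Hodge symmetry for $\tH$ to a condition on the lattice
$X$ of co-characters of $C$, which we write additively, and interprets that
condition in terms of units.

\begin{lemma}\label{nu}
There are an integer $n \geq 1$ and a homomorphism $\nu \colon \tH \to C$ such
that $\nu(z) = z^n$ for all $z \in C$.
\end{lemma}
\begin{proof}
Decompose a faithful representation of $\tH$ into its non-zero weight spaces
$W_\chi$ under $C$. They are $\tH$-stable because $C$ is central, and
$\det W_\chi$ is a character of $\tH$ extending $\chi^{\dim W_\chi}$. The $\chi$
generate the character group of $C$. So with $n = \prod_\chi \dim W_\chi$, the
$n$-th power of every character of $C$ extends to $\tH$. Apply this to the
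coordinates of an isomorphism $C \cong \Gm^d$.
\end{proof}

We fix $n$ and $\nu$; the model is the determinant, for
$\mathrm{GL}_n \to \mathrm{PGL}_n$. Since an extension of $\Gm$ by a torus
splits, every co-character $\mu$ of $H$ lifts to $\tH$, and its lifts form a
torsor under $X$. Changing a lift $\tmu$ by $x \in X$ changes $\nu\tmu$ by $nx$.
Hence $\tmu \mapsto \nu\tmu$ is a bijection from the set of lifts of $\mu$ onto
a coset
\[
\delta(\mu) \in X/nX,
\]
which depends only on the conjugacy class $[\mu]$. It follows that
\begin{equation}\label{conj}
\parbox{0.8\textwidth}{two co-characters of $\tH$ are conjugate if and only if
their images in $H$ are conjugate and their images under $\nu$ are equal.}
\end{equation}
Any lift of a central co-character is central, since its conjugates are lifts
with the same image under $\nu$. All of this holds equally over $\El$.

\begin{defn}\label{symdef}
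A family $\{\mu_\tau\}$ of co-characters of a linear algebraic group is
\emph{Hodge-symmetric} if there is a central co-character $\omega$, its weight,
with $[\mu_\tau] = [\omega \mu_{c\tau}^{-1}]$ for all $\tau$ and $c$. A family
$\{m_\tau\}$ in $X$ is \emph{pure} if $m_\tau + m_{c\tau}$ is independent of
$\tau$ and $c$. A \emph{pure lift} of a family $\{\mu_\tau\}$ of co-characters
of $H$ is a family of lifts $\{\tmu_\tau\}$ to $\tH$ for which
$\{\nu\tmu_\tau\}$ is pure.
\end{defn}

\begin{lemma}\label{purelift}
Let $\{\mu_\tau\}$ be a Hodge-symmetric family of co-characters of $H$.
\begin{enumerate}
\item Every pure lift of $\{\mu_\tau\}$ is Hodge-symmetric.
\item If $F$ contains a CM field, then $\{\mu_\tau\}$ has a pure lift.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\delta_\tau = \delta(\mu_\tau)$, so that
$\delta_\tau + \delta_{c\tau} = \delta(\omega)$, where $\omega$ is the weight.

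(1) The constant $\nu\tmu_\tau + \nu\tmu_{c\tau}$ lies in $\delta(\omega)$, so
it equals $\nu\tom$ for a lift $\tom$ of $\omega$. Then $\tom$ is central, and
$[\tmu_\tau] = [\tom \tmu_{c\tau}^{-1}]$ by (\ref{conj}).

(2) Choose a CM field $K \subset F$, a CM type $\Phi$ of $K$, an element
$w \in \delta(\omega)$, and a set-theoretic section $s \colon X/nX \to X$. Set
\[
m_\tau =
\begin{cases}
s(\delta_\tau) & \text{if } \tau|_K \in \Phi, \\
w - s(\delta(\omega) - \delta_\tau) & \text{otherwise.}
\end{cases}
\]
Then $m_\tau \in \delta_\tau$, so $m_\tau = \nu\tmu_\tau$ for a lift $\tmu_\tau$
of $\mu_\tau$. For any $c$, exactly one of $\tau|_K$ and $c\tau|_K$ lies in
$\Phi$, and therefore $m_\tau + m_{c\tau} = w$.
\end{proof}

The next lemma is the observation underlying Weil's description of algebraic
Hecke characters (\cite{weil}). Let $e$ be the number of roots of unity in the
Galois closure of $F$ over $\Q$.

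\begin{lemma}\label{units}
Given a family $\{m_\tau\}$ in $X$, define $\alpha \colon F^\times \to C(\oE)$
by $\alpha(u) = \prod_\tau m_\tau(\tau u)$. If $\{m_\tau\}$ is pure, then
$\alpha(u)^e = 1$ for all $u \in \OO_F^\times$. Conversely, if $\alpha$ is
trivial on a finite-index subgroup of $\OO_F^\times$, then $\{m_\tau\}$ is pure.
\end{lemma}
\begin{proof}
We may assume $C = \Gm$ and $X = \Z$. If $j \colon \oE \into \CC$ induces the
complex conjugation $c$, then
\[
2 \log |j\alpha(u)| = \sum_\tau (m_\tau + m_{c\tau}) \log |j\tau u|.
\]
For a pure family and a unit $u$, this vanishes because $u$ has norm $\pm 1$.
Thus $\alpha(u)$ is a unit in the Galois closure of $F$ all of whose complex
absolute values are $1$, and it is a root of unity by Kronecker's theorem.
Conversely, if the sum vanishes on a finite-index subgroup of the units, then
Dirichlet's unit theorem shows that $m_\tau + m_{c\tau}$ is independent of
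$\tau$. Its value $2\sum_\tau m_\tau/[F:\Q]$ is then independent of $c$ as well.
\end{proof}

\section{Lifting}\label{lifting}

\begin{defn}\label{typedef}
Let $G$ be a linear algebraic group over $E$. A representation
$\rho \colon \gal{F} \to G(\El)$ is \emph{geometric} if it is unramified almost
everywhere and de Rham at the places in $S_\lambda$. A representation of
$\gal{v}$ is \emph{good} if it is unramified, when $v \notin S_\lambda$, or
crystalline, when $v \in S_\lambda$. We say that $\rho$ has \emph{good reduction
outside $S$} if $\rho|_{\gal{v}}$ is good for all finite $v \notin S$.

Given $\iota \colon \oE \into \El$, each $\iota\tau$ extends to an embedding
$F_v \into \El$ for a unique $v \in S_\lambda$, and a geometric $\rho$ has a
conjugacy class of Hodge-Tate co-characters labeled by this embedding. We say
that $\rho$ has \emph{type $\{\mu_\tau\}$ via $\iota$} if that class contains
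$\mu_\tau$ for every $\tau$.

A system $\{\rho_\lambda\}_\lambda$ of geometric representations is
\emph{ramification-compatible} if there are a finite set $S$ and a
Hodge-symmetric family $\{\mu_\tau\}$ such that each $\rho_\lambda$ has good
reduction outside $S$ and has type $\{\mu_\tau\}$ via some $\iota$. (Compare
Remark \ref{rational}.)
\end{defn}

Composition with a homomorphism of algebraic groups preserves the de Rham and
crystalline conditions, and is compatible with Hodge-Tate co-characters.
Applied to the multiplication $\tH \times C \to \tH$, this shows that twisting
by a de Rham (resp.\ crystalline) character valued in $C$ preserves the de Rham
(resp.\ crystalline) condition. We will deduce Theorem \ref{intro} from the
following statement, in which $F$ is any number field and no symmetry is imposed
on $\{\mu_\tau\}$.

\begin{thm}\label{main}
Let $S$ be a finite set of places of $F$ containing the archimedean places.
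There is a finite set $P \supset S$, depending only on $F$, $S$ and $n$, with
the following property. Let $\rho \colon \gal{F} \to H(\El)$ be geometric, with
good reduction outside $S$ and of type $\{\mu_\tau\}$ via $\iota$, and let
$\{\tmu_\tau\}$ be a pure lift of $\{\mu_\tau\}$. Then $\rho$ has a geometric
lift $\trho \colon \gal{F} \to \tH(\El)$, with good reduction outside $P$ and of
type $\{\tmu_\tau\}$ via $\iota$.
\end{thm}

Besides class field theory, the proof uses four known results. The first
three concern one representation at a time, and the second and third are purely
local.

\begin{itemize}
\item[(T)] \emph{Every representation $\gal{F} \to H(\El)$ lifts to a
representation $\gal{F} \to \tH(\El)$.} This is the standard consequence of
Tate's theorem $H^2(\gal{F}, \Q/\Z) = 0$; see \cite[Theorem 4]{serre77} and
\cite[Proposition 5.3]{conrad}.

\item[(L)] \emph{For $v \in S_\lambda$, every de Rham (resp.\ crystalline)
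representation $\gal{v} \to H(\El)$ has a de Rham (resp.\ crystalline) lift to
$\tH(\El)$.} A Hodge-Tate lift exists by \cite[Corollary 3.2.12]{variations},
and this suffices by the theorem of Wintenberger and Conrad
(\cite[Th\'eor\`eme 1.1.3]{wintenberger}, \cite[Corollary 6.7]{conrad}; see also
\cite[Theorem 2.1.6]{variations}).

\item[(A)] \emph{For $v \in S_\lambda$, a character $\gal{v} \to C(\El)$ is de
Rham with Hodge-Tate co-characters $\{x_\sigma\}_{\sigma \colon F_v \into \El}$
if and only if it agrees with $y \mapsto \prod_\sigma x_\sigma(\sigma y)$ on an
open subgroup of $\OO_v^\times$. It is moreover crystalline if and only if the
agreement holds on all of $\OO_v^\times$.} See
\cite[Chapter III, Appendix]{serre68} and \cite[\S 3.9]{cco}; this statement
fixes our sign convention. In particular there are crystalline characters with
any prescribed Hodge-Tate co-characters.

\item[(C)] \emph{Every finite-index subgroup of $\OO_F^\times$ contains all
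units congruent to $1$ modulo some non-zero ideal of $\OO_F$.} This is
Chevalley's theorem, \cite[Th\'eor\`eme 1]{chevalley}.
\end{itemize}

\subsection{Torus quotients}\label{torus}
We construct $P$ first, before any representation is given. For a finite place
$v \in S$ of residue characteristic $p$, put $U_v = 1 + p^2\OO_v$; the logarithm
shows that $U_v \cong \Z_p^{[F_v:\Q_p]}$. For $v \notin S$ put
$U_v = \OO_v^\times$. Let
\[
U = \prod_v U_v, \qquad \Lambda = F_+^\times \cap U.
\]
The group $\Lambda$ has finite index in the finitely generated group
$\OO_F^\times$, and so does its subgroup $\Lambda^{ne}$ of $ne$-th powers. By
(C), there is an open subgroup $V = \prod_v V_v$ of $U$ such that
\begin{equation}\label{V}
F_+^\times \cap V \subset \Lambda^{ne}.
\end{equation}
We take $P$ to be the union of $S$ and the finitely many $v$ with
$V_v \neq \OO_v^\times$.

Now let $\rho$, $\iota$ and $\{\tmu_\tau\}$ be as in Theorem \ref{main}, and use
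(T) to choose any lift $r \colon \gal{F} \to \tH(\El)$ of $\rho$. Put
$m_\tau = \nu\tmu_\tau$, and let $\alpha$ be as in Lemma \ref{units}. For each
finite $v$, define
\[
\alpha_v \colon F_v^\times \to C(\El), \qquad
\alpha_v(y) = \prod_{\iota\tau \text{ induces } v} m_\tau(\iota\tau(y)).
\]
Thus $\alpha_v = 1$ for $v \notin S_\lambda$, and
$\prod_v \alpha_v(u) = \iota\alpha(u)$ for $u \in F^\times$.

\begin{lemma}\label{local}
For each finite place $v$, the representation $\rho|_{\gal{v}}$ has a lift
$r_v \colon \gal{v} \to \tH(\El)$ such that
\begin{enumerate}
\item $r_v$ is de Rham if $v \in S_\lambda$, and good if $v \notin S$;
\item $\nu r_v = \alpha_v$ on $U_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first arrange (1). For $v \in S_\lambda$, use (L). For
$v \in S \setminus S_\lambda$, take $r|_{\gal{v}}$. For all other $v$, write
$\gal{v} = I_v \rtimes \widehat{\Z}$, and compose the projection to
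$\widehat{\Z}$ with $r|_{\widehat{\Z}}$; this is an unramified lift of the
unramified representation $\rho|_{\gal{v}}$.

If $v \in S_\lambda$, the Hodge-Tate co-character of $\nu r_v$ labeled by
$\iota\tau$ lies in $\delta(\mu_\tau)$, so it is $m_\tau - n x_\tau$ for some
$x_\tau \in X$. Twisting $r_v$ by a crystalline character with Hodge-Tate
co-characters $x_\tau$, we may assume it is $m_\tau$. Now for every $v$, the
character $\alpha_v/\nu r_v$ has finite order on $\OO_v^\times$, and is trivial
there if $v \notin S$. This follows from (A) if $v \in S_\lambda$, and from
\S\ref{notation} and (1) otherwise.

It remains to treat $v \in S$. The finite-order characters of
$U_v \cong \Z_p^{[F_v:\Q_p]}$ form a divisible group, so
$\alpha_v/\nu r_v = \eta^n$ on $U_v$ for some $\eta \colon U_v \to C(\El)$ of
finite order. Extend $\eta$ to a finite-order character of
$\gal{v}^{\mathrm{ab}} = \OO_v^\times \times \widehat{\Z}$, and replace $r_v$ by
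$r_v \eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $C$ is central, $r_v = r|_{\gal{v}} \cdot \chi_v$ for a character
$\chi_v \colon \gal{v} \to C(\El)$. For $v \notin S \cup S_\lambda$, the group
$r(I_v) = \chi_v(\OO_v^\times)$ is finite. For almost all $v$ it also lies in a
fixed torsion-free open normal subgroup of $r(\gal{F})$, and is then trivial.
So $r$ and $\chi_v$ are unramified at almost all $v$, and we obtain a character
\[
\xi = \prod_v \chi_v \colon \Oh \to C(\El).
\]

Let $u \in \Lambda$. The global character $\nu r$ is trivial on $u$, by the
reciprocity law. Since $\chi_v^n = \nu\chi_v = \nu r_v/\nu r$, part (2) of Lemma
\ref{local} gives
\begin{equation}\label{key}
\xi(u)^n = \frac{\prod_v \nu r_v(u)}{\nu r(u)} = \prod_v \alpha_v(u)
= \iota\alpha(u).
\end{equation}
By Lemma \ref{units}, $\xi(u)^{ne} = 1$. Hence $\xi$ is trivial on
$\Lambda^{ne}$, and by (\ref{V}) it is trivial on $F_+^\times \cap V$.

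We can therefore extend $\xi|_V$ to a homomorphism on $F_+^\times V$ that is
trivial on $F_+^\times$, and then, because $C(\El)$ is divisible, to a
homomorphism $\chi \colon \Af \to C(\El)$. It is continuous because $V$ is open,
so it is a character of $\gal{F}$. Set
\[
\trho = r \cdot \chi.
\]
At each finite $v$ we have $\trho|_{\gal{v}} = r_v \cdot (\chi/\chi_v)$, and
$\chi/\chi_v$ is trivial on $V_v$. For $v \in S_\lambda$ this twist is de Rham
by (A), so $\trho$ is de Rham at $v$. For $v \notin P$ the twist is unramified,
so $\trho$ is good at $v$. Finally $\nu\trho = \alpha_v$ on $V_v$, so the
Hodge-Tate co-characters of $\nu\trho$ are the $m_\tau$ by (A), and $\trho$ has
type $\{\tmu_\tau\}$ by (\ref{conj}).
\end{proof}

Together with Lemma \ref{purelift}, this proves Theorem \ref{intro} when $F$
contains a CM field. The other case comes from the converse to Theorem
\ref{main}:

\begin{lemma}\label{converse}
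If a geometric representation of type $\{\mu_\tau\}$ has a geometric lift
$\trho$, then $\{\mu_\tau\}$ has a pure lift.
\end{lemma}
\begin{proof}
The Hodge-Tate co-characters $m_\tau$ of $\nu\trho$ lie in $\delta(\mu_\tau)$,
so we need only show that $\{m_\tau\}$ is pure. Form $\alpha$ and the $\alpha_v$
from this family. By (A) and \S\ref{notation}, $\nu\trho$ agrees with
$\prod_v \alpha_v$ on an open subgroup $V'$ of $\Oh$. Hence $\alpha$ is trivial
on $F_+^\times \cap V'$, and Lemma \ref{units} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Take $P$ from Theorem \ref{main}. The family $\{\mu_\tau\}$ has a pure lift, by
Lemma \ref{purelift}(2) or Lemma \ref{converse}, and this lift is
Hodge-symmetric by Lemma \ref{purelift}(1). Apply Theorem \ref{main}, with this
one pure lift, to every $\rho_\lambda$.
\end{proof}

\subsection{The hypotheses on $F$ and $E$}\label{hypotheses}
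This subsection explains Remark \ref{caveat}; it plays no role in the proofs
above.

\begin{lemma}[Artin, Weil]\label{nocm}
If $F$ contains no CM field, then every pure family $\{m_\tau\}$ is constant.
Consequently $\{\mu_\tau\}$ has a pure lift if and only if $\delta(\mu_\tau)$ is
independent of $\tau$.
\end{lemma}
\begin{proof}
Let $N \subset \Gal(\oE/\Q)$ be the closed normal subgroup generated by the
products of two complex conjugations. Purity gives $m_{\sigma\tau} = m_\tau$ for
$\sigma \in N$. All complex conjugations agree on the fixed field $\oE^N$, so
each number field inside it is totally real or CM. Thus $\tau(F) \cap \oE^N$ is
totally real, which means that $c \in N \cdot \Gal(\oE/\tau(F))$. Hence
$m_{c\tau} = m_\tau$, and $2m_\tau$ is independent of $\tau$. The second
assertion follows, since constant families are pure.
\end{proof}

\begin{rmk}\label{rational}
In \cite[Definition 3.1]{patrikis}, the weight is required to be defined over
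$E$, and $\rho_\lambda$ is required to have type $\{\mu_\tau\}$ via \emph{every}
$E$-embedding. These embeddings are the $\iota\sigma$ for
$\sigma \in \Gal(\oE/E)$. So once the type is $\{\mu_\tau\}$ via one $\iota$,
the second requirement says that
\begin{equation}\label{equivariant}
[\sigma(\mu_\tau)] = [\mu_{\sigma\tau}]
\quad \text{for all $\tau$ and all $\sigma \in \Gal(\oE/E)$.}
\end{equation}
Both requirements therefore concern only the family of co-characters, and the
lifts given by Theorem \ref{main} satisfy them whenever the chosen pure lift
$\{\tmu_\tau\}$ does. This is automatic over any finite extension $E'/E$ that
contains every $\tau(F)$ and over which $\tom$ and the $\tmu_\tau$ are defined.
Thus a system that is ramification-compatible in the stricter sense, and
satisfies the hypothesis of Theorem \ref{intro}, lifts to such a system over
$E'$: for a place $\lambda'$ of $E'$ above $\lambda$, apply Theorem \ref{main}
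to $\rho_\lambda$ and an embedding $\iota$ inducing $\lambda'$.
\end{rmk}

The following example is modeled on Conrad's dihedral examples over totally
real fields (\cite[Example 6.8]{conrad}). The point here is that the obstruction
can persist over a totally imaginary field.

\begin{eg}\label{example}
Take $\mathrm{GL}_2 \to \mathrm{PGL}_2$, with $\nu = \det$, $n = 2$ and
$X = \Z$. Let $E = F_0 = \Q(\sqrt{2})$ and $L = \Q(\zeta_8)$. Fix
$\oE \subset \CC$, and write $L_\infty = \CC \times \CC$, the factors lying
above the two embeddings $\tau_1, \tau_2$ of $F_0$. The character
$z_1/|z_1|$ of $L_\infty^\times$ has finite order on $\OO_L^\times$, so by (C)
it is the archimedean component of a Hecke character $\phi$ of $L$. Let
$c_0 \in \gal{F_0}$ be a complex conjugation. Then $\psi = \phi/\phi^{c_0}$ is
algebraic, with archimedean component $z_1/\bar{z}_1$, and
$\psi^{c_0} = \psi^{-1}$. For each $\lambda$ choose an embedding $\iota$, and
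let $\psi_\lambda$ be the corresponding realization of $\psi$. As
$\gal{F_0} = \gal{L} \rtimes \langle c_0 \rangle$, the formulas
\[
\rho_\lambda|_{\gal{L}} =
\begin{pmatrix} \psi_\lambda & 0 \\ 0 & 1 \end{pmatrix}, \qquad
\rho_\lambda(c_0) = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}
\]
define geometric representations $\gal{F_0} \to \mathrm{PGL}_2(\El)$ with good
reduction outside a common finite set. Restricted to any finite extension $F$ of
$F_0$, they have type $\{\mu_\tau\}$, where $\mu_\tau(t) = \mathrm{diag}(t,1)$
if $\tau|_{F_0} = \tau_1$, and $\mu_\tau$ is trivial otherwise. This family is
Hodge-symmetric with trivial weight, and satisfies (\ref{equivariant}). However,
$\delta(\mu_\tau) \in \Z/2$ takes both values.

(1) Let $F$ be the splitting field of $(x^2 - 2)(x^4 + x + 1)$. The quartic has
Galois group $S_4$ and no real root. So $F$ is totally imaginary, and its
complex conjugations fix $\sqrt{2}$ and act on the roots of the quartic as the
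three double transpositions. Each is the product of the other two, so $F$ has no
CM subfield. By Lemmas \ref{converse} and \ref{nocm}, no
$\rho_\lambda|_{\gal{F}}$ has a geometric lift.

(2) Let $F = L$, so that Theorem \ref{intro} applies. Every complex conjugation
fixes $E$. If a Hodge-symmetric lift $\{\tmu_\tau\}$ satisfied
(\ref{equivariant}), the integers $m_\tau = \det \tmu_\tau$ would therefore
satisfy $m_{c\tau} = m_\tau$. Being pure, they would be constant, although they
take both parities. So the extension $E'/E$ in Remark \ref{rational} is needed.
\end{eg}

\end{document}
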